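\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage[textwidth=16.5cm,textheight=22cm]{geometry}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

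\title{A Short Proof of the Structure Theorem for Parabolic Slices\\ of Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a root of unity. R.~Zhang proved that the parabolic components of the cubic slice $Per_1(\lambda)$ are Jordan domains, and that its central part is a locally connected full continuum which, outside an arc, doubly covers the filled Julia set of $\lambda z+z^2$ minus its petals. We give a shorter proof. A local energy estimate shows that, near all but countably many points of the central part, finite sets cut the bifurcation locus into small pieces. Plane topology takes care of the remaining points.
\end{abstract}

\section{Introduction}

The parameter space of cubic polynomials is usually explored through slices of complex dimension one, and in several of them one recognises the Julia set of a quadratic polynomial. We consider the slices with a persistent parabolic fixed point. Fix $\lambda=e^{2\pi ip/q}$ with $p,q$ coprime, and let $Per_1(\lambda)$ be the family
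\[f_a(z)=\lambda z+az^2+z^3,\qquad a\in\C .\]
Write $\cC_\lambda$ for the set of parameters with connected Julia set, and $\cH^\lambda$ for the set of parameters whose two critical orbits converge to $0$. The components of the interior of $\cH^\lambda$ are the \textbf{parabolic components}. The quadratic model is $P_\lambda(z)=\lambda z+z^2$, with filled Julia set $K_\lambda$.

\begin{definition*}
The \textbf{central part} $\cK_\lambda$ is the closure of the connected component of $\cH^\lambda$ that contains $a=0$.
\end{definition*}

We give a new proof of the following result.

\begin{mainthm}[Zhang \cite{Z2}]
All parabolic components are Jordan domains, and $\cK_\lambda$ is a locally connected full continuum. There are an arc $\cI\subset\cK_\lambda$ through $0$, petals $P_0,\dots,P_{q-1}$, one in each immediate basin of $P_\lambda$, and a dynamically defined double covering
\[\fG:\cK_\lambda\setminus\cI\longrightarrow K_\lambda\setminus\bigcup_{j=0}^{q-1}\overline{P_j}.\]
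\end{mainthm}

On a dense set of parameters, $\fG(a)$ is the position of the free critical point, read in $K_\lambda$ by means of Fatou coordinates.

The order of the operations in the definition matters. The introduction of the arXiv version of \cite{Z2} takes the closure before the component. Read literally, this gives a set which contains all of $\partial\cC_\lambda$, by Montel's theorem, and which is not full, since it surrounds the parameters with a fixed critical point. The set actually studied in \cite[\S6.4]{Z2} is the closure of a tree of parabolic components. By Propositions \ref{prop.tree} and \ref{prop.component} it is the set defined above.

The corresponding theorem for $\lambda=0$ is due to Faught \cite{Fa} and Roesch \cite{R1}, and Petersen and Tan \cite{PT} carried it to $0<|\lambda|<1$. For $\lambda=1$, Roesch \cite{R2} treated the dynamical plane and Zhang \cite{Z1} the parameter plane. Blokh, Oversteegen and Timorin \cite{BOT} describe the limbs of $\cC_\lambda$ for all $|\lambda|\le1$. The only earlier proof of the Main Theorem that we know is the one in \cite{Z2}. It constructs components by pinching, counts parameter rays by comparison with $Per_1(0)$, and builds two systems of parapuzzles. It then proves local connectivity separately at four kinds of parameters, one of which requires copies of the Mandelbrot set. We need none of these steps, and we use no result of \cite{Fa,R1,R2,PT,Z1,Z2,BOT}.

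\paragraph{Strategy of the proof.} There are three simplifications.
\begin{itemize}
\item A continuum cannot fail to be locally connected on a countable set only. We may therefore ignore the parameters that have a degenerate or additional parabolic point, or a critical orbit that hits $0$. The other points of $\partial\cK_\lambda$ are all non-renormalisable.
\item At such a point we work in an arbitrarily small disc of parameters. The only dynamical input is the divergence of $\sum 1/d_n$, where the $d_n$ are degrees of iterates on puzzle pieces. One integration by parts transfers it to the parameter plane.
\item The shape of $\cI$, and the existence of the components along it, follow from the maximum principle and a count.
\end{itemize}
Several ingredients are borrowed. The puzzle made of petals and rays at $0$ appears in \cite{R2,Z2}. The locus $\cI$, the parametrisation by the position of a critical point, and the normal family argument for its properness follow \cite{Za,PT,Z1,Z2}. The count of children in Proposition \ref{prop.sum} is that of Branner--Hubbard and Yoccoz \cite{BH,Hu}. Lemma \ref{lem.nopair} is the usual narrowest sector argument (compare \cite{BOPT}), and Lemma \ref{lem.rigid} is the usual pull-back argument. The integration by parts is the one behind the first main theorem of value distribution theory \cite{Ne}.

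\paragraph{Outline of the paper.} Section \ref{sec.prep} collects classical facts and defines a set $\cT$ of parameters, whose closure will turn out to be $\cK_\lambda$. Section \ref{sec.dyn} takes place in the dynamical plane. Section \ref{sec.para} proves the Key Lemma and the Jordan property. Section \ref{sec.T} describes $\cT$, and Section \ref{sec.global} completes the proof.

\section{Preparations}\label{sec.prep}

\subsection{Classical facts}

We drop $\lambda$ from the notation, and write $Q$ for $P_\lambda$, with critical point $c_Q$, critical value $v_Q$ and immediate basins $B_j$. The filled Julia set, Green function, B\"ottcher coordinate and external rays of $f_a$ are $K_a$, $G_a$, $\beta_a$ and $R_a(t)$. Basins are open.

\begin{itemize}
\item[(F1)] \cite[\S10]{Mi} We have $f_a^q(z)=z+A(a)z^{q+1}+O(z^{q+2})$. Let $\cA=\{a:A(a)=0\}$. For $a\notin\cA$ there is one cycle of $q$ immediate basins at $0$, and it contains a critical point. Attracting and repelling petals cover a punctured neighbourhood of $0$, and their Fatou coordinates depend holomorphically on $a$, locally. For $a\in\cA$ there are two cycles of immediate basins, each containing one critical point. By homogeneity $\deg A\le q$, and the coefficient of $a^q$ is the corresponding non-zero coefficient for $Q$. So $\#\cA\le q$.

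\item[(F2)] \cite[\S18]{Mi}, \cite[App.~B]{GM} Let $a\in\cC$. Periodic rays land at repelling or parabolic points, and each such point receives a finite non-empty set of periodic rays. Those landing at $0$ have period $q$. A periodic ray that lands at a repelling point moves holomorphically, with its landing point, over a neighbourhood of $a$ in $\C$. The same holds at $0$ if $a\notin\cA$, with a repelling petal in place of the linearising neighbourhood.

\item[(F3)] \cite{BuH,Za} The set $\cC$ is a full continuum. The B\"ottcher coordinate $\Phi(a)$ of the escaping critical value defines a covering $\C\setminus\cC\to\C\setminus\overline{\mathbb D}$ of degree $3$.

\item[(F4)] \cite{MSS,BR} A holomorphic motion of a set is jointly continuous and extends to the closure. Locally in the parameter, it extends to a motion of $\C$ by quasiconformal maps.

\item[(F5)] \cite{MSS}, \cite[Thm.~4.2]{Mc} The family is $J$-stable on $\inte\cC$. Hence parabolic components are components of $\inte\cC$, and $\inte\cH$ is the set of $a\notin\cA$ with both critical points in the basin of $0$. The time they take to reach the immediate basins is constant on each parabolic component.

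\item[(F6)] \cite{DH}, \cite[Thm.~3.9]{Mc} The set $K$ is locally connected and is the closure of its interior, whose components are Jordan domains. For $a\in\cH$, all cycles other than $0$ are repelling, the Fatou set consists of the basins of $0$ and $\infty$, and the Julia set has zero area.
\end{itemize}

Call $a$ \textbf{exceptional} if $a\in\cA$, or a critical orbit hits $0$, or there is a parabolic cycle other than $0$. For a given hitting time or period of petals, each of the last two conditions defines a constructible subset of $\C$. This subset lies in $\cC$, so it is finite. Thus \emph{there are only countably many exceptional parameters}.

\subsection{Two topological lemmas}

A point of a metric space is \textbf{regular} if it has arbitrarily small neighbourhoods with finite boundary. It is then regular in every subspace containing it.

\begin{lemma}\label{lem.regular}
Let $E$ be a compact metric space in which all but countably many points are regular.
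\begin{enumerate}
\item If $C_j\subset E$ are continua and no point belongs to infinitely many of them, then $\diam C_j\to0$.
\item Every continuum in $E$ is locally connected.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, a subsequence converges to a non-degenerate continuum, which contains a regular point. Infinitely many $C_j$ then meet the finite boundary of a small neighbourhood of that point, a contradiction. A continuum that is not locally connected contains a sequence of continua converging to a non-degenerate continuum disjoint from all of them \cite[Thm.~5.12]{Na}. So (1) implies (2).
\end{proof}

\begin{lemma}\label{lem.loop}
If a Jordan curve in $\cC$ meets a parabolic component $\cU$, then the domain it bounds lies in $\cU$. In particular $\cU$ is simply connected, and no Jordan curve in $\cC$ meets two parabolic components.
\end{lemma}
\begin{proof}
That domain lies in $\inte\cC$ by (F3), and it meets $\cU$. Apply (F5).
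\end{proof}

\subsection{The maximal flower}

Let $g$ be $Q$, or $f_a$ with $a\notin\cA$. The basin of $0$ carries a Fatou coordinate $\phi$ with $\phi\circ g=\phi+1$. On a right half-plane, $\phi$ has inverse branches $\psi_j$, $j\in\mathbb Z/q$, one for each attracting direction in cyclic order, and
\begin{equation}\label{eq.psi}
g\circ\psi_j(\zeta)=\psi_{j+p}(\zeta+1).
\end{equation}
This equation continues the $\psi_j$ to the left until one of them meets a critical point, which must happen because they are bounded. Normalise $\phi$ so that the largest common half-plane is $\re\zeta>0$. The $\psi_j$ extend injectively to the closed half-plane and tend to $0$ at infinity. Their images, together with $0$, form the \textbf{maximal flower}. It consists of $q$ closed discs meeting at $0$, it has a critical point on its boundary, and $g$ is injective on it. We denote it by $F_a$ for $f_a$, and by $F=\bigcup\overline{P_j}$ for $Q$. This defines the petals in the Main Theorem.

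Let $\cI$ be the union of $\cA$ and the set of $a\notin\cA$ such that $F_a$ contains all critical points. It contains the parameters $\pm\sqrt{3\lambda}$, which have a double critical point. Since $f_{-a}(z)=-f_a(-z)$, we have $0\in\cI=-\cI$. Also $\cI\subset\cH$.

For $a\notin\cI$, let $c_+$ be the critical point in $F_a$, let $c_-$ be the other one, and put $v_\pm=f_a(c_\pm)$. Label the branches, and fix the imaginary part of $\phi$, so that $\psi_0(0)=c_+$. Do the same for $Q$ with $c_Q$. Matching the branches gives a conjugacy $\eta_a:F\to F_a$.

\begin{lemma}\label{lem.flower}
The set $\cI$ is compact, and $c_\pm$ and $\eta_a$ depend holomorphically on $a\notin\cI$. The parametrised flower varies continuously near each $a_0\in\cI\setminus\cA$. If the critical points $c_1,c_2$ are distinct at $a_0$, then near $a_0$ the set $\cI$ is the zero set of the harmonic function $\re(\phi_a(c_1)-\phi_a(c_2))$, and $c_+=c_1$ exactly where this function is positive.
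\end{lemma}
\begin{proof}
Near any $a_0\notin\cA$, choose $\phi_a$ holomorphic in $a$ and normalised at $a_0$ only. By (F1), $\psi_j(\zeta)$ is holomorphic in $a$ when $\re\zeta\ge-1$ and $|\zeta|$ is large. On the remaining compact set, lifting by \eqref{eq.psi} preserves holomorphic dependence as long as no critical point is met. So for $a$ near $a_0$, only the continuations of the critical points on $\partial F_{a_0}$ can stop the extension. Near a simple one $c$ the map $\phi_a$ has degree two, and the branch is stopped exactly at $\zeta=\phi_a(c)$. All the assertions follow.
\end{proof}

\subsection{Central parameters}

In the model, put
\[X_0=\{0\}\cup\bigcup_j\psi_j(\{\re\zeta\ge\tfrac12\}),\qquad X_n=Q^{-n}(X_0).\]
Iterated preimages of $0$ are called \textbf{vertices}. Since $v_Q\in\inte X_0$, the set $X_n$ is a finite tree of closed discs, with $q$ discs at each point of $Q^{-n}(0)$. Apart from these points, $X_n$ lies in $\inte X_{n+1}$. The union of the $X_n$ consists of $\inte K$ and the vertices.

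For $a\notin\cI$, let $X_n^a$ be the component of $f_a^{-n}(\eta_a(X_0))$ that contains $0$.

\begin{definition}
The \textbf{level} of $a\notin\cI$ is the least $n$ such that $v_-\in X_n^a$, or $\infty$ if there is none. A parameter of finite level is \textbf{central}. We let $\cT\subset\cH$ be the union of $\cI$ and the set of central parameters.
\end{definition}

If $v_-\notin X_n^a$, then $f_a:X^a_{n+1}\to X^a_n$ is a double cover branched only at $c_+$, and the conjugacy lifts. By induction, \emph{the parameters of level at least $n$ form an open set, over which $\eta_a$ extends to a conjugacy $X_n\to X_n^a$, conformal in the interior and holomorphic in $a$}. By Lemma \ref{lem.flower}, parameters outside $\cI$ and close to a point of $\cI\setminus\cA$ have level $0$.

\section{Dynamical sectors and puzzles}\label{sec.dyn}

In this section $a\in\cC\setminus\cA$ is fixed, and $f=f_a$. Choose a cycle $\Theta$ of $q$ angles whose rays land at $0$. These rays separate the $q$ petals.

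\subsection{Rays landing together}

An \textbf{extra pair} is a pair of distinct periodic rays, not both with angle in $\Theta$, that land at the same point. Its existence does not depend on the choice of $\Theta$.

\begin{lemma}\label{lem.nopair}
If $a\in\cT\setminus\cA$, there is no extra pair.
\end{lemma}
\begin{proof}
Let $X=F_a$ if $a\in\cI$, and $X=X_n^a$ if $a$ has level $n$. Then $X$ is connected, forward invariant, and contains the critical values. Its only periodic point is $0$, and $X\setminus\{0\}$ has $q$ components. So if there is an extra pair, some two periodic rays with a common landing point bound a region $S$ disjoint from $X$. As $S$ is simply connected and contains no critical value, the periodic preimages of these two rays bound a region mapped conformally onto $S$. This region is again disjoint from $X$, and its interval of angles is three times shorter. With finitely many angles, this cannot be repeated forever.
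\end{proof}

\subsection{Nests of sectors}

Assume now that $a\notin\cT$, and write $c=c_-$, $v=v_-$. Let $\Lambda_0$ be the union of $X_0^a$ and the rays of $\Theta$, and let $\Lambda_n$ be the component of $f^{-n}(\Lambda_0)$ containing $0$. It consists of $X_n^a$ and $q$ rays at each of its vertices. A \textbf{sector} of depth $n$ is a component of $\C\setminus\Lambda_n$. It is bounded by two rays and an arc of $\partial X_n^a$ between consecutive vertices. Its \textbf{width} is the length of its interval of angles.

The map $f$ sends the boundary of a sector $\Sigma$ of depth $n+1$ onto the boundary of a sector $f_*\Sigma$ of depth $n$. As in the quadratic model, $f_*$ respects inclusions. The set $f^{-1}(\Lambda_n)$ is the disjoint union of $\Lambda_{n+1}$ and a homeomorphic copy $\Lambda'$ of $\Lambda_n$. There are two cases.
\begin{itemize}
\item If $\Lambda'\not\subset\Sigma$, then $f:\Sigma\to f_*\Sigma$ is conformal and triples the width.
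\item If $\Lambda'\subset\Sigma$, then the component of $\Sigma\setminus\Lambda'$ adjacent to $\partial\Sigma$ has two intervals of angles, so it covers $f_*\Sigma$ twice. Hence $c\in\Sigma$, $v\in f_*\Sigma$, and $\Sigma$ has width at least $1/3$.
\end{itemize}
A \textbf{nest} is a decreasing sequence of sectors, one of each depth, and its width is the limit of their widths. The map $f_*$ acts on nests. It sends the nest of $c$ to the nest of $v$, and it triples the width of every other nest.

\begin{lemma}\label{lem.width}
If the nest of $v$ has positive width, there is an extra pair.
\end{lemma}
\begin{proof}
Let $(\Sigma_n)$ be this nest. Its width cannot be tripled forever, so its orbit reaches the nest of $c$. It is therefore periodic, say of period $m$. Let $(t_n^-,t_n^+)$ be the interval of angles of $\Sigma_n$. Since $3^mt^\pm_{n+m}=t^\pm_n$, the monotone sequences $t_n^\pm$ converge at rate $O(3^{-n})$ to periodic angles $t^\pm$. These are distinct and not both in $\Theta$, because every sector of depth $0$ is subdivided at depth $q$. We show that their rays land together.

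Let $\sigma_n$ be the path $\partial\Sigma_n\cap\{G_a\le3^{-n}\}$, so that $\sigma_{n+m}$ is a lift of $\sigma_n$ by $f^m$. The ends of $\sigma_n$ approach the Julia set and stay at bounded hyperbolic distance from $R_a(t^\pm)$ in the basin of infinity. It is thus enough to find $n$ such that $\diam\sigma_{n+jm}\to0$ as $j\to\infty$.

Fix a large $n$. If $0\in\sigma_n$, then $0$ lies on all these paths. In that case the ray segment ending at $0$ and a short arc of $\partial X_n^a$ next to it lie in a repelling petal, their lifts tend to $0$, and we remove them. Call $\sigma$ what remains of $\sigma_n$.

For large $n'$, the path $\sigma$ misses the boundaries of the sectors of depth $n'$ in the $m$ nests of the cycle. Otherwise one of these nests would be bounded at all large depths by the same ray landing at a vertex of $\sigma$, and that vertex would be periodic. Cover $\sigma$ by finitely many small discs $N$ whose closures avoid these boundaries, the orbit of $v_+$, and $0$.

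Let $N_j$ be a component of $f^{-j}(N)$ that meets $\Lambda_{n+j}$. It avoids $\partial\Sigma_{n'+j}$, hence also $\Sigma_{n'+j}$, so it contains no critical value. By induction $f^j:N_j\to N$ is conformal. The inverse branches along the lifts of $\sigma$ form a normal family. If a limit were non-constant, a point of some lift of $\sigma$ would return to $N$ infinitely often, whereas its orbit tends to $0$ or $\infty$. So the lifts of $\sigma$ shrink.
\end{proof}

Let $Z_n$ be the union of the sectors of depth $n$ that have $0$ on their boundary.

\begin{lemma}\label{lem.zero}
Suppose there is no extra pair. If $M$ is large, then $c\notin Z_M$, we have $f(Z_{n+1})\subset Z_n$ for $n\ge M$, and no orbit in $K_a$ stays in $Z_M$ forever.
\end{lemma}
\begin{proof}
These sectors form $2q$ periodic nests, one on each side of each ray of $\Theta$. The nest of $c$ is not periodic, since the nest of $v$ has width zero by Lemma \ref{lem.width}. This gives the first two assertions.

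Let $\Sigma\supset\Sigma'$ have depths $M\ge q$ and $M+q$ in one of these nests, and let $g:\Sigma\to\Sigma'$ be the inverse of $f^q$. Near $0$ it is the local inverse in a repelling petal. So $g^j\to0$ uniformly near $0$, and locally uniformly in $\Sigma$ by Montel's theorem. The second vertex of $\Sigma$ is not periodic, so $\overline{\Sigma'}\cap K_a\subset\Sigma\cup\{0\}$. Therefore $Z_n\cap K_a$ shrinks to $0$. Finally, an orbit that stays very close to $0$ forever enters $X_0^a$, which is disjoint from every $Z_n$.
\end{proof}

\subsection{Degrees of puzzle pieces}

The closed set $\Gamma=\Lambda_0\cup\{G_a\ge1\}$ is forward invariant. A \textbf{piece} of depth $n$ is a component of $\C\setminus f^{-n}(\Gamma)$, and $Y_n(z)$ is the piece containing $z$. Pieces are simply connected, and each lies in a sector of the same depth. For $n\ge1$, the map $f:Y_n(z)\to Y_{n-1}(f(z))$ has degree two if $c\in Y_n(z)$, and degree one otherwise. A piece of depth $n\ge1$ outside $Z_n$ has its closure disjoint from $\Gamma$.

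If $a\notin\cH$, the orbit of $v$ avoids $\Gamma$. The degree of $f^n$ on $Y_n(v)$ is then
\[d_n=2^{\#\{0\le i<n\,:\,f^i(v)\in Y_{n-i}(c)\}}.\]

\begin{proposition}\label{prop.sum}
Suppose that $a\in\cC\setminus\cH$ has no extra pair. Then for some $M\ge1$,
\[\sum_{n\,:\,f^n(v)\notin Z_M}\frac1{d_n}=\infty .\]
\end{proposition}
\begin{proof}
\textbf{Case 1: the orbit of $v$ meets every $Z_L$.} Take $M$ from Lemma \ref{lem.zero} and $L>M$. Let $n$ be the first time at which $f^n(v)\in Z_L$. No $i<n$ contributes to $d_{n+L}$, since $f^i(v)\in Y_{n+L-i}(c)$ would give $f^{n-i-1}(v)\in Y_L(f^n(v))\subset Z_L$. No $i$ with $n\le i\le n+L-M$ contributes, since then $f^i(v)\in Z_M$. So $d_{n+L}\le2^M$.

Let $n'\ge n+L$ be the first time at which $f^{n'}(v)\notin Z_M$. An index $i<n+L$ contributes to $d_{n'}$ only if it contributes to $d_{n+L}$, and a later index only if $n'-i<M$. Hence $d_{n'}\le4^M$. Letting $L\to\infty$ gives infinitely many such $n'$.

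\textbf{Case 2: the orbit of $v$ avoids some $Z_M$.} The sum now runs over all $n$. If the orbit avoids some $Y_N(c)$, then $d_n\le2^N$. So assume that it meets every $Y_N(c)$.

By Lemma \ref{lem.width}, the external angles occurring in $Y_n(v)$ lie in an interval whose length tends to $0$. The same is then true of $Y_n(f^i(v))$ for fixed $i$. But $Y_n(c)$ contains points whose angles differ by $1/3$. Hence
\begin{equation}\label{eq.nonren}
\text{no point }f^i(v)\text{ belongs to all the }Y_n(c).
\end{equation}
In particular each $Y_N(c)$ is visited infinitely often.

A \emph{child} of $V=Y_N(c)$ is a piece $Y_{N+n}(c)$ that $f^n$ maps onto $V$ with degree two. We claim that $V$ has two children. If $m$ is the first return time of $c$ to $V$, then $V'=Y_{N+m}(c)$ is a child, and all its points have first return time $m$. If every $f^{jm}(c)$ lay in $V'$, then by induction on $r$ they would all lie in $Y_{N+rm}(c)$, against \eqref{eq.nonren}. So there is a least $k\ge1$ with $f^{km}(c)\in V\setminus V'$. Let $n>km$ be the next time at which the orbit of $c$ returns to $V$.

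Suppose that $f^i(c)\in Y_{N+n-i}(c)$ with $0<i<n$. Then $i=jm$ with $1\le j\le k$. Applying $f^{(k-j)m}$, we see that $f^{km}(c)$ and the point $f^{(k-j)m}(c)$ of $V'$ lie in one piece of depth $N+n-km$. This piece is mapped onto $V$ by $f^{n-km}$. So $n-km\ge m$ and the piece lies in $V'$, a contradiction. Thus $Y_{N+n}(c)$ is a second child.

A piece is the child of at most one piece. So for each $k\ge1$, the piece $Y_0(c)$ has at least $2^k$ descendants $Y_n(c)$ of generation $k$. They satisfy $d_{n-1}=2^{k-1}$, and the sum diverges.
\end{proof}

\section{Transfer to the parameter plane}\label{sec.para}

\subsection{The energy estimate}

\begin{keylemma}
Every non-exceptional point of $\partial\cC\cap\overline{\cT}$ is a regular point of $\partial\cC$.
\end{keylemma}
\begin{proof}
Let $a_0$ be such a point. By (F5), $a_0\notin\cH$. An extra pair at $a_0$ would persist by (F2), against Lemma \ref{lem.nopair}. So Proposition \ref{prop.sum} applies. The symbols $\Theta,\Gamma,Y_n,Z_M,d_n$ refer to $a_0$, and we call $n$ \emph{good} if $f_{a_0}^n(v_-)\notin Z_M$.

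\medskip\noindent\textbf{Step 1. Test functions.} There are smooth real functions $\tau,\omega,u$ with compact support in $\C\setminus\Gamma$ such that
\begin{itemize}
\item $\tau=1$ near the closure of every piece of depth $M$ outside $Z_M$;
\item $\omega\ge0$ is supported where the potential lies in $(1/2,1)$;
\item $\Delta u=|\nabla\tau|^2-\omega$.
\end{itemize}
Indeed, the equation is conformally invariant if $\omega$ is read as a density. Uniformise each piece of depth $0$ by the unit disc, with a point of potential $3/4$ at the centre. Take $\tau$ radial. Take $\omega$ radial, supported near the centre, with the same integral as $|\nabla\tau|^2$. A radial solution $u$ is then constant near the unit circle, and we subtract this constant.

Put $\Gamma^a=X_0^a\cup\bigcup_{\theta\in\Theta}R_a(\theta)\cup\{G_a\ge1\}$. Choose a disc $D$ centred at $a_0$, so small that the following holds near $\overline D$. The set $\partial\Gamma^a$ and its first $M$ preimages move holomorphically, $G_a(v_-)<1/2$, and the properties of $\tau,\omega,u$ remain true for the moving objects.

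Let $\xi_n(a)=f_a^n(v_-)$, and let $\cV_n$ be the component of $\{a\in D:\xi_n(a)\notin\Gamma^a\}$ containing $a_0$. These open sets decrease. Define $\tau_n=\tau\circ\xi_n$ and $u_n=u\circ\xi_n$ on $\cV_n$, and extend them by zero. They are smooth on $D$, because $\xi_n(a)\in\Gamma^a$ on $D\cap\partial\cV_n$. On $\cV_{n+M}$, the point $\xi_n(a)$ stays in one moving piece of depth $M$. So if $n$ is good,
\begin{equation}\label{eq.support}
\tau_n=1\text{ on }\cV_{n+M},\qquad \nabla\tau_n=0\text{ outside }\cV_n\setminus\cV_{n+M}.
\end{equation}

\noindent\textbf{Step 2. Counting escaping parameters.} For $a\in\cV_n$, no critical value of $f_a^n$ lies on $\partial\Gamma^a$. So the puzzle of depth $n$ moves holomorphically, keeping its external angles, and $v_-$ stays in one moving piece. This piece is bounded along $\{G_a=3^{-n}\}$ by $d_n$ arcs. Their intervals of angles do not depend on $a$, and $t\mapsto3^nt$ is injective on each of them.

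Let $\mathcal O_n=\{a\in\cV_n:\xi_n(a)\in\supp\omega\}$. For $a\in\mathcal O_n$, the point $v_-$ lies in the collar $3^{-n}/2<G_a<3^{-n}$, which is above the critical potential. So the argument of $\Phi(a)$ belongs to one of these $d_n$ intervals. By (F3), the function
\[b_n(a)=\beta_a(\xi_n(a))=\Phi(a)^{3^n}\]
is at most $3d_n$-to-one on $\mathcal O_n$. As $|b_n|<e$ there, $\int_{\mathcal O_n}|b_n'|^2\le3\pi e^2d_n$. Now $b_n'=\beta_a'(\xi_n)\,\xi_n'+(\partial_a\beta_a)(\xi_n)$, and both $1/\beta_a'$ and $\partial_a\beta_a$ are bounded on $\overline D\times\supp\omega$. Therefore
\begin{equation}\label{eq.area}
\int_{\cV_n}\omega(\xi_n)\,|\xi_n'|^2\le Cd_n ,
\end{equation}
where $C$ denotes constants independent of $n$.

\medskip\noindent\textbf{Step 3. Integration by parts.} Let $D'\Subset D$ be any disc centred at $a_0$. Let $\rho:D\to[0,1]$ be smooth with compact support, and equal to $1$ on $D'$. On $\cV_n$ we have $\Delta u_n=|\nabla\tau_n|^2-\omega(\xi_n)|\xi_n'|^2$. Since $|u_n|\le\sup|u|$, Green's formula and \eqref{eq.area} give
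\begin{equation}\label{eq.energy}
\int_{D'}|\nabla\tau_n|^2\le\int_{\cV_n}\rho\,\omega(\xi_n)\,|\xi_n'|^2+\int_Du_n\,\Delta\rho\le Cd_n .
\end{equation}

\noindent\textbf{Step 4. Conclusion.} Suppose that no $\cV_n$ is contained in $D'$. Then each $\cV_n$ meets every circle in $D'$ centred at $a_0$. Since $a_0\in\partial\cC$, there is a closed disc $D''\subset D'\setminus\cC$, and $D''$ misses $\cV_n$ for large $n$. Take a finite set $S$ of such large good times, all congruent modulo $M$, and put
\[s=\sum_{n\in S}\frac1{d_n},\qquad h=\frac1s\sum_{n\in S}\frac{\tau_n}{d_n}.\]
By \eqref{eq.support} and \eqref{eq.energy}, $\int_{D'}|\nabla h|^2\le C/s$. On the other hand $h=0$ on $D''$, and $h=1$ on some $\cV_n$. So $\int|\nabla h|\,|da|\ge1$ on every circle centred at $a_0$ that meets $D''$. By the Cauchy--Schwarz inequality, $\int_{D'}|\nabla h|^2$ has a positive lower bound independent of $S$. This is a contradiction, because $s$ can be arbitrarily large by Proposition \ref{prop.sum}.

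Hence the $\cV_n$ shrink to $a_0$. For large $n$, every $a\in\partial\cV_n$ satisfies $\xi_n(a)\in\Gamma^a$. Unless $\xi_n(a)=0$, the point $c_-$ then lies in the basin of $0$ or of $\infty$, and $a\notin\partial\cC$. So $\partial\cV_n\cap\partial\cC$ is finite.
\end{proof}

\subsection{Boundaries of parabolic components}

\begin{thmA}
Every parabolic component $\cU$ is a Jordan domain.
\end{thmA}
\begin{proof}
We show that each non-exceptional $a_0\in\partial\cU$ is regular in $\partial\cU$. If $a_0\in\overline\cT$, this follows from the Key Lemma. Otherwise take a disc $D\ni a_0$ disjoint from $\cT$. Over $D$, the motion $\eta_a$ is defined on every $X_n$, hence on $K$ by (F4), and the $\eta_a(B_j)$ are the immediate basins of $f_a$. By (F5) there is $k$ such that $\xi_k(a)=f_a^k(v_-)$ lies in these basins for all $a\in\cU\cap D$. Therefore
\[\zeta(a)=\eta_a^{-1}(\xi_k(a))\]
maps $\partial\cU\cap D$ continuously into the finite graph $\bigcup\partial B_j$. Its fibres are discrete, because for $z\in\partial B_j$ the holomorphic function $\xi_k(a)-\eta_a(z)$ has no zero in $\cU\cap D$. Take a small disc $D'$ around $a_0$ whose boundary misses the fibre of $a_0$. If $J$ is a sufficiently small neighbourhood of $\zeta(a_0)$ with finite boundary, then $\zeta^{-1}(J)\cap D'$ is a neighbourhood of $a_0$ in $\partial\cU$ with finite boundary.

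By Lemmas \ref{lem.loop} and \ref{lem.regular}, $\partial\cU$ is a locally connected continuum. So the Riemann map of $\cU$ extends continuously to the closed disc. If two radii landed at the same point, they would bound a domain inside $\cU$ by Lemma \ref{lem.loop}. The extension would then be constant on an arc, which is impossible.
\end{proof}

\section{Description of $\cT$}\label{sec.T}

\subsection{The position of the free critical point}

Let $a$ be central of level $n$, and let $z=\eta_a^{-1}(v_-)\in X_n$. Distinct critical points of a cubic have distinct images, so $z\ne v_Q$. Join $v_Q$ to $z$ by an arc $\gamma\subset X_n$. Two lifts of $\gamma$ by $Q$ start at $c_Q$, and two lifts of $\eta_a(\gamma)$ by $f_a$ start at $c_+$. They are paired off by $\eta_a$, which extends conformally near $c_Q$. Since $f_a^{-1}(\eta_a(\gamma))$ is a tree, exactly one of the lifts from $c_+$ ends at $c_-$. We define $\fG(a)\in Q^{-1}(z)$ to be the endpoint of its partner.

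Any two choices of $\gamma$ are isotopic in $X_n$, so $\fG(a)$ is well defined. By construction $\fG(-a)=\fG(a)$, and $\fG$ is continuous on the set of parameters of a given level.

\begin{lemma}\label{lem.G}
\begin{enumerate}
\item $\fG$ takes its values outside $F$. When $a$ tends to a point of $\cI\setminus\cA$, $\fG(a)$ accumulates only on $\partial F\setminus\{0\}$.
\item The set $\fG^{-1}(\inte K)$ is open, and $\fG$ is holomorphic on it.
\item Let $a_j\to a$ and $\fG(a_j)\to w$. Then $w\in\inte K$ if and only if $a\in\inte\cH$. In that case either $a\in\cI$ and $w\in\partial F$, or $a$ is central and $\fG(a)=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $z\in Q(F)$, take $\gamma\subset Q(F)$. Its lift in $F$ is paired with a lift in $F_a$, and this one ends at $c_-$ if and only if $c_-\in F_a$. So $\fG(a)\notin F$. At a point of $\cI\setminus\cA$ with distinct critical points, the construction makes sense and is continuous for either labelling of them. By the same remark it gives a point of $\partial F\setminus\{0\}$. As $a\to\pm\sqrt{3\lambda}$, we have $z\to v_Q$ and $\fG(a)\to c_Q$.

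(2) Replacing $1/2$ by another number in $(0,1)$ in the definition of $X_0$ changes neither $\cT$ nor $\fG$. So we may assume that $z\in\inte X_n$, and apply the implicit function theorem to $\eta_a(z)=v_-$.

(3) For $N\ge1$ we have $f_{a_j}^N(c_-)\in X_0^{a_j}$ if and only if $Q^N(\fG(a_j))\in X_0$, and then
\begin{equation}\label{eq.G}
f_{a_j}^N(c_-)=\eta_{a_j}\bigl(Q^N(\fG(a_j))\bigr).
\end{equation}
With (1), this shows that $a\in\inte\cH$ implies $w\in\inte K$.

Conversely, let $w\in\inte K$. Choose $N$ so that $Q^N(w)$ lies in the component $W$ of $\inte X_0$ containing $v_Q$. A subsequence of the bounded maps $\eta_{a_j}|_W$ converges. The image of the limit is a point or a connected open subset of $K_a$. By \eqref{eq.G} it meets both critical orbits of $f_a$, so $a\notin\cA$ by (F1). If $a\in\cI$, apply (1). Otherwise $a$ is central, because the levels of the $a_j$ are bounded. By \eqref{eq.G}, $c_-$ lies in the basin of $0$, and $\fG(a)=w$ by (2).
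\end{proof}

A \textbf{bubble} is a component of $\inte K\setminus F$. The $q$ bubbles $B_j\setminus F$ are called \textbf{principal}, and the others are the non-periodic Fatou components of $Q$. All are simply connected. A \textbf{cell} over a bubble $U$ is a component of $\fG^{-1}(U)$. By Lemma \ref{lem.G}, \emph{a cell is a component of $\inte\cH\setminus\cI$, and $\fG$ maps it properly onto its bubble}. Moreover, every component of $\inte\cH\setminus\cI$ with a boundary point in $\cI\setminus\cA$ is a cell over a principal bubble.

\subsection{The locus $\cI$}

\begin{proposition}\label{prop.arc}
The set $\cI$ is an arc from $-\sqrt{3\lambda}$ to $\sqrt{3\lambda}$. It is cut by $\cA$ into $q+1$ subarcs $\cI_0,\dots,\cI_q$, which lie in distinct parabolic components $\cB_0,\dots,\cB_q\subset\cT$.
\end{proposition}
\begin{proof}
Let $\mathcal E=\cA\cup\{\pm\sqrt{3\lambda}\}$.

\medskip\noindent\textbf{Step 1. $\cI$ is a finite union of trees.} By Lemma \ref{lem.flower} and the identity theorem, the boundary of the bounded open set $\inte\cI$ lies in $\mathcal E$. So $\inte\cI=\emptyset$. Near each point of $\cI\setminus\mathcal E$, the set $\cI$ is thus a star with at least two branches, and the roles of the critical points are exchanged across each branch.

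Suppose that $\C\setminus\cI$ has a bounded component $\mathcal O$. It lies in $\inte\cC$ and has boundary points in $\cI\setminus\cA\subset\inte\cH$. So it is a cell over some $B_j\setminus F$. Let $h>0$ be the harmonic measure of $\partial B_j$ in $B_j\setminus F$. The bounded harmonic function $h\circ\fG$ tends to $0$ on $\partial\mathcal O\setminus\cA$, by Lemma \ref{lem.G}(1). As $\cA$ is finite, this contradicts the maximum principle.

By Lemma \ref{lem.regular}, each component of $\cI$ is therefore a locally connected continuum without Jordan curves, with all its end points in $\mathcal E$. So it is a finite tree or a point of $\mathcal E$, and there are finitely many components.

\medskip\noindent\textbf{Step 2. The leaves.} A small loop around a leaf crosses $\cI$ once, so it exchanges the critical points. Hence only $\pm\sqrt{3\lambda}$ can be leaves. These two points are not isolated in $\cI$, since $c_+$ is single-valued outside $\cI$. So $\cI$ consists of an arc joining them and possibly some isolated points of $\cA$.

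\medskip\noindent\textbf{Step 3. The count.} For $a\in\cT\setminus\cA$, exactly one cycle $\Theta$ lands at $0$, by Lemma \ref{lem.nopair}. Let $k(a)$ be the number of its angles in $(0,1/2]$. By (F2), $k$ is locally constant, and by symmetry $k(-a)=q-k(a)$.

We have $k(\sqrt{3\lambda})\in\{0,q\}$. This is trivial if $q=1$. If $q\ge2$, the rays of $\Theta$ bound $q$ regions, and $q-1$ of them contain no critical value. Each of these is the conformal image of another region, which therefore contains no fixed ray. So the angles $0$ and $1/2$ lie in the same gap of $\Theta$.

Let $a\in\cA$ lie on the arc. The cycles $\Theta$ on its two sides both land at $0$ for $f_a$. Otherwise they would land at repelling points, by (F6), and this would persist. Two distinct cycles landing at $0$ alternate around the circle, because $f_a$ preserves their cyclic order. So $k$ changes by at most one across $a$.

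Thus $k$ takes all $q+1$ values on the arc. Since $\#\cA\le q$, the arc contains $\cA$, and it is cut into exactly $q+1$ subarcs, one for each value of $k$. A parabolic component meeting $\cI$ consists of points of $\cI$ and cells. So it lies in $\cT$, and $k$ is constant on it.
\end{proof}

\subsection{The tree of cells}

\begin{lemma}\label{lem.rigid}
If $a,a'$ are central and $\fG(a)=\fG(a')$, then $a'=\pm a$.
\end{lemma}
\begin{proof}
The two parameters have the same level $n$. Let $h=\eta_{a'}\circ\eta_a^{-1}$. Since $\C\setminus\cI$ is connected, $h|_{X_0^a}$ has a quasiconformal extension by (F4). Lifting it $n$ times on thin neighbourhoods, which avoid $v_-$, we extend $h$ quasiconformally to a neighbourhood of $X_n^a$. As $X_n^a$ is a full continuum, there is a quasiconformal homeomorphism $h_0$ of $\C$, conformal near $\infty$, equal to $h$ on $X_n^a$ \cite[II.8]{LV}.

The map $h_0$ matches the critical values, and there is only one cubic covering of $\C$ with two given simple critical values. So $h_0\circ f_a=f_{a'}\circ h_1$ for a homeomorphism $h_1$. It sends the lift of $\eta_a(\gamma)$ joining the critical points to the corresponding lift for $a'$. Since $\fG(a)=\fG(a')$, this means that $h_1=h$ near $c_+$. By uniqueness of lifts, $h_1=h$ on the connected set $(X_n^a\cup F_a)\setminus\{c_+\}$.

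We can therefore lift again and again. The resulting maps $h_j$ are uniformly quasiconformal, agree with $h$ on $X_0^a$, and are conformal on open sets that exhaust the Fatou set. By (F6), any limit is affine. It fixes $0$ and conjugates $f_a$ to $f_{a'}$, so it is $z\mapsto\pm z$.
\end{proof}

Since $0\in\cI$, the map $\fG$ is locally injective on each cell. Being proper, it is a conformal isomorphism onto the bubble. \emph{So over each bubble there is either no cell or exactly two, $\cU$ and $-\cU$.}

The bubbles form a tree. Each non-principal bubble is attached to its \emph{parent} at a vertex, its \emph{root}. At each non-zero vertex, one parent meets $q-1$ children. Let $T$ be the union of the sets $\overline U\setminus F$ over all bubbles $U$.

\begin{proposition}\label{prop.tree}
There is a map $\Psi:T\to\cC\setminus\cI$, continuous on each $\overline U\setminus F$, with the following properties.
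\begin{enumerate}
\item $\fG\circ\Psi$ is the identity on the bubbles and on the non-zero vertices.
\item $\Psi(w)\to\cI$ when $w\to F$ in the closure of a principal bubble.
\item $\Psi$ and $-\Psi$ are injective, with disjoint images.
\end{enumerate}
The set $\cT$ is the union of $\cI$ and the images of the bubbles and non-zero vertices under $\pm\Psi$. In particular, it is connected.
\end{proposition}
\begin{proof}
By Theorem A and Proposition \ref{prop.arc}, $\cI_k$ is a crosscut of the Jordan domain $\cB_k$ for $0<k<q$, and a slit for $k=0,q$. So the sets $\cB_k\setminus\cI$ have $2q$ components in all. They are cells over the $q$ principal bubbles, so each principal bubble has exactly two cells. All other cells are entire parabolic components.

Over each principal bubble $U$ choose one cell $\cU\subset\cB_k$, and let $\Psi:U\to\cU$ be the inverse of $\fG$. By Lemma \ref{lem.G}, the prime ends on $\partial F\setminus\{0\}$ correspond to those on $\cI_k$. By Carath\'eodory's theorem, $\Psi$ extends to a homeomorphism $\overline U\setminus F\to\overline\cU\setminus\overline{\cI_k}$ satisfying (2). Over any other bubble that has a cell, the inverse of $\fG$ extends to a homeomorphism of closed discs.

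We proceed from parents to children. At each stage, glue the discs $\overline{\cB_k}$ and the closed cells already obtained at the points where they are known to meet. This gives a finite tree of closed parabolic components. There is no other contact between them, for it would produce a Jordan curve forbidden by Lemma \ref{lem.loop}. This proves (3) and shows that $\Psi$ avoids $\cI$.

Suppose that $\Psi$ is defined on $\overline U\setminus F$, and let $w\ne0$ be a vertex of $\partial U$ other than the root. Put $a=\Psi(w)\notin\cI$ and $z=Q(w)$, and let $n$ be the least integer with $Q^n(z)=0$. Choose $w_j\to w$ in $U$ such that $z_j=Q(w_j)$ satisfies $Q^n(z_j)\in Q(X_0)$. For large $j$, the parameter $a_j=\Psi(w_j)$ has level $n$. So $a$ has level at most $n$, and $f_a^n(v_-)=0$ by \eqref{eq.G}.

If the level of $a$ were smaller, then $f_a^{n-1}(v_-)=0$. The point $f_{a_j}^{n-1}(v_-)$ would be close to $0$, with image in $f_{a_j}(X_0^{a_j})$. It would then lie in $X_0^{a_j}$, which would give $z_j\in X_{n-1}$, a contradiction. So $a$ has level $n$, and $\fG(a)=w$ by continuity.

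Near $a$, the holomorphic function $a'\mapsto v_-(a')-\eta_{a'}(z)$ vanishes at $a$. It does not vanish identically, since its zeros are exceptional. By Rouch\'e's theorem, for each $z'\in X_n$ close to $z$, the equation $v_-(a')=\eta_{a'}(z')$ has a solution close to $a$. This solution has level $n$, and $\fG(a')$ is the preimage of $z'$ close to $w$. Since $z'$ can be taken in any of the $q$ discs of $X_n$ at $z$, each child of $U$ at $w$ has a cell on which the inverse of $\fG$ extends with value $a$ at $w$. We use this inverse to extend $\Psi$.

The description of $\cT$ now follows from (1) and Lemma \ref{lem.rigid}.
\end{proof}

\section{The central part $\cK$}\label{sec.global}

\subsection{Identification with $\overline{\cT}$}

\begin{proposition}\label{prop.component}
The set $\cT$ is the connected component of $\cH$ containing $0$. Thus $\cK=\overline\cT$.
\end{proposition}
\begin{proof}
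We know that $\cT$ is connected and contains $0$. Let $a\in\cH\setminus\cT$, and choose $n$ with $f_a^n(v_-)\in X_0^a$. The component of $f_a^{-n}(X_1^a)$ containing $v_-$ misses every $X_j^a$, since otherwise it would lie in one of them. It contains two iterated preimages of $0$, and the rays landing there lie in every sector around $v_-$. By Lemma \ref{lem.width}, there is an extra pair.

We can find one whose period does not divide $q$. Indeed, $f_a^q$ has $3^q-q-1$ fixed points other than $0$, all repelling, and it has the same number of fixed rays outside $\Theta$. If an extra pair is fixed by $f_a^q$, then one of these points receives no fixed ray. By (F2) it receives at least two rays whose period does not divide $q$.

For every parameter in $\cH$, the two rays with these angles land at repelling points. By (F2), the set where they land together is open and closed in $\cH$. It contains $a$, and by Lemma \ref{lem.nopair} it does not contain $\sqrt{3\lambda}\in\cT$.
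\end{proof}

\subsection{Extension of $\fG$}

\begin{proof}[End of the proof of the Main Theorem]
The first assertion is Theorem A. By Proposition \ref{prop.arc}, $\cI$ is an arc in $\cK$, and it contains $0$.

Enumerate the bubbles $U_1,U_2,\dots$, with the principal ones first and parents before children. For $j\ge q$, let $T_j=F\cup\overline{U_1}\cup\dots\cup\overline{U_j}$. Since $K$ is full and locally connected, each component of $K\setminus T_j$ is attached to $T_j$ at a single non-zero vertex. Collapsing these components defines a continuous retraction $r_j:K\to T_j$. (If $q=1$, there is one bubble and $T_1=K$.)

The continuous maps $\Psi\circ r_j$ converge uniformly on $K\setminus F$. To see this, note that for $j<j'$ the points $r_j(w)$ and $r_{j'}(w)$, if distinct, are joined by a chain of closed bubbles with indices in $(j,j']$. If the convergence were not uniform, there would be infinitely many finite chains, with no bubble in common, whose images under $\Psi$ have diameters bounded below. The boundaries of the cells of one chain form a continuum of the same diameter in $\partial\cC\cap\overline\cT$. Each point belongs to at most $q$ of these continua. This contradicts the Key Lemma and Lemma \ref{lem.regular}(1).

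The limit is a continuous extension $\Psi:K\setminus F\to\cK$, and $\Psi(w)\to\cI$ as $w\to F$. So the union of $\cI$ and $\pm\Psi(K\setminus F)$ is compact. It contains $\cT$, hence it equals $\cK$.

A point $w\in K\setminus(T\cup F)$ is the limit of an infinite chain of bubbles, and distinct points have distinct chains. So $\Psi(w)$ is the end of a path that runs through infinitely many cells. If $\Psi(w)$ lay on $\cI$, or equalled $-\Psi(w')$ for some $w'$, or equalled $\Psi(w')$ for some $w'\ne w$, then a tail of this path would close up to a Jordan curve in $\cC$. Lemma \ref{lem.loop} excludes this. Together with Proposition \ref{prop.tree}(3), this shows that
\[(K\setminus F)\times\{1,-1\}\longrightarrow\cK\setminus\cI,\qquad(w,\varepsilon)\longmapsto\varepsilon\Psi(w)\]
is a continuous bijection. It is proper, so it is a homeomorphism. The first coordinate of its inverse extends $\fG$ and is the required double covering.

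Since $\cI$ and $F$ are contractible and $K$ is full, \v Cech cohomology gives
\[\check H^1(\cK)\cong H^1_c(\cK\setminus\cI)\cong H^1_c(K\setminus F)^2\cong\check H^1(K)^2=0 .\]
By Alexander duality, the continuum $\cK$ is full, and so $\partial\cK$ is a continuum. As $\cK$ is the closure of a union of components of $\inte\cC$, we have $\partial\cK\subset\partial\cC\cap\overline\cT$. By the Key Lemma and Lemma \ref{lem.regular}(2), $\partial\cK$ is locally connected, and therefore so is $\cK$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BR} L.~Bers and H.~L.~Royden, Holomorphic families of injections, \emph{Acta Math.} 157 (1986).
\bibitem{BOPT} A.~Blokh, L.~Oversteegen, R.~Ptacek and V.~Timorin, The main cubioid, \emph{Nonlinearity} 27 (2014).
\bibitem{BOT} A.~Blokh, L.~Oversteegen and V.~Timorin, Slices of the parameter space of cubic polynomials, arXiv:1609.02240.
\bibitem{BH} B.~Branner and J.~H.~Hubbard, The iteration of cubic polynomials II: patterns and parapatterns, \emph{Acta Math.} 169 (1992).
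\bibitem{BuH} X.~Buff and C.~Henriksen, Julia sets in parameter spaces, \emph{Comm. Math. Phys.} 220 (2001).
\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85.
\bibitem{Fa} D.~Faught, \emph{Local connectivity in a family of cubic polynomials}, thesis, Cornell University, 1992.
\bibitem{GM} L.~Goldberg and J.~Milnor, Fixed points of polynomial maps II: fixed point portraits, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993).
\bibitem{Hu} J.~H.~Hubbard, Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C.~Yoccoz, in \emph{Topological Methods in Modern Mathematics}, Publish or Perish, 1993.
\bibitem{LV} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal Mappings in the Plane}, Springer, 1973.
\bibitem{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, On the dynamics of rational maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983).
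\bibitem{Mc} C.~McMullen, \emph{Complex Dynamics and Renormalization}, Princeton University Press, 1994.
\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.
\bibitem{Na} S.~B.~Nadler, \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.
\bibitem{Ne} R.~Nevanlinna, \emph{Analytic Functions}, Springer, 1970.
\bibitem{PT} C.~L.~Petersen and Tan Lei, Analytic coordinates recording cubic dynamics, in \emph{Complex Dynamics: Families and Friends}, A~K~Peters, 2009.
\bibitem{R1} P.~Roesch, Hyperbolic components of polynomials with a fixed critical point of maximal order, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007).
\bibitem{R2} P.~Roesch, Cubic polynomials with a parabolic point, \emph{Ergodic Theory Dynam. Systems} 30 (2010).
\bibitem{Za} S.~Zakeri, Dynamics of cubic Siegel polynomials, \emph{Comm. Math. Phys.} 206 (1999).
\bibitem{Z1} R.~Zhang, Parabolic components in cubic polynomial slice $Per_1(1)$, arXiv:2210.14305.
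\bibitem{Z2} R.~Zhang, On dynamical parameter space of cubic polynomials with a parabolic fixed point, \emph{J. London Math. Soc.} 110 (2024), e70038; arXiv:2211.12537. Section numbers refer to the arXiv version.
\end{thebibliography}

\end{document}
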